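\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\II}{\mathrm{II}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp Hessian estimates for eigenfunctions]{Hessian estimates with the sharp leading constant for Dirichlet and Neumann eigenfunctions}
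\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Dirichlet and Neumann eigenfunctions on a compact Riemannian manifold $D$ with boundary we prove
\[
\|\Hess\phi\|_\infty\le\big(\sqrt\lambda+c(D)\big)^2\,\|\phi\|_\infty
\]
with an explicit constant $c(D)$ that involves no derivative of the curvature tensor. The leading constant $1$ is optimal, and in dimension at least three so is the order $\sqrt\lambda$ of the remainder. In the Dirichlet case $c(D)$ depends only on the dimension, bounds for the curvature and the second fundamental form, the width of a collar, and a Dini modulus of the mean curvature. The Dini condition cannot be weakened. On closed manifolds the remainder is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a connected compact Riemannian manifold of dimension $n\ge2$ with smooth boundary $\partial D$. Let $\phi\ne0$ solve $-\Delta\phi=\lambda\phi$, $\lambda>0$, with the Dirichlet or the Neumann condition. The Hessian is measured in the operator norm.

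The bound $\|\nabla\phi\|_\infty\lesssim\sqrt\lambda\,\|\phi\|_\infty$ is due to Shi and Xu \cite{SX} and to Hu, Shi and Xu \cite{HSX}. Explicit constants were found by Arnaudon, Thalmaier and Wang \cite{ATW}; see \cite{CL} for a recent extension to unbounded curvature. Hessians on Euclidean domains were studied by Steinerberger \cite{St}. The work closest to ours is that of Cheng, Thalmaier and Wang \cite{CTW}, who used martingale methods to prove
\begin{equation}\label{eq:CTW}
\frac\lambda n\,\|\phi\|_\infty\le\|\Hess\phi\|_\infty\le C_\lambda(D)\,\lambda\,\|\phi\|_\infty
\end{equation}
with an explicit $C_\lambda(D)$. (We quote the arXiv version of \cite{CTW}.) For every $\lambda$, their constant exceeds $7$ in the Dirichlet case and is at least $\e$ in the Neumann case. It depends on a bound for the tensor $\mathbf d^*R+\nabla\Ric$. In the Dirichlet case it also depends on bounds for $\nabla\Delta\rho$ and $\Delta^2\rho$ in a collar, where $\rho$ is the distance to $\partial D$. As explained in \cite[Remark 1.2]{CTW}, these call in general for two derivatives of the curvature and of the second fundamental form.

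The lower bound in \eqref{eq:CTW} is an equality for the radial eigenfunctions $\int_{S^{n-1}}\cos(\sqrt\lambda\la x,\theta\ra)\,d\theta$ of a Euclidean ball. Two questions remain about the upper bound. What is the best constant at high frequency? Which geometric quantities must enter? On $\R^n$ the best constant is $1$, by Bernstein's inequality. On manifolds, harmonic coordinates \cite{AKKLT} suggest that derivatives of the curvature are superfluous, but they need injectivity radius bounds and give no explicit constants.

Let $N$ be the inward unit normal, $\II(X,X')=-\la\nabla_XN,X'\ra$ the second fundamental form, and $H=-\tr\II$. We write $|R|$, $|\II|$ and $|\nabla\II|$ for the suprema of these tensors on unit vectors.

\medskip\noindent\textbf{Condition (A).} We have $|R|\le K$ on $D$ and $|\II|\le\sigma$ on $\partial D$. The normal exponential map is a diffeomorphism from $\partial D\times[0,r_0]$ onto $\{\rho\le r_0\}$. The number $a$ satisfies
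\[
a\ge\max\big\{2n\sqrt K,\ 2n\sigma,\ 1/r_0\big\}.
\]

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We say that $H$ has modulus $\omega$ if $|H(x)-H(y)|\le\omega(d_{\partial D}(x,y))$ whenever $x,y$ lie in the same component of $\partial D$.

\begin{theorem}\label{thm:D}
Assume Condition {\rm(A)} and let $H$ have modulus $\omega$. Put
\[
c=1000\sqrt n\,a,\qquad b=25\sqrt n\int_0^{1/a}\frac{\omega(s)}s\,ds .
\]
Then every Dirichlet eigenfunction satisfies $\|\nabla\phi\|_\infty\le(\sqrt\lambda+c)\|\phi\|_\infty$ and
\[
\|\Hess\phi\|_\infty\le\big(\sqrt\lambda+c\big)\big(\sqrt\lambda+c+b\big)\,\|\phi\|_\infty .
\]
\end{theorem}

If $|\nabla H|\le\beta$ on $\partial D$, one may take $b=25\sqrt n\,\beta/a$. This holds in particular under the hypothesis $|\nabla\Delta\rho|\le\beta$ of \cite[Theorem 1.1]{CTW}. The hypotheses on $\mathbf d^*R+\nabla\Ric$ and $\Delta^2\rho$ made there are thus removed, and the constant becomes $1+O(\lambda^{-1/2})$.

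\begin{theorem}\label{thm:N}
Assume Condition {\rm(A)} and $|\nabla\II|\le a^2/n$ on $\partial D$. Then every Neumann eigenfunction satisfies $\|\nabla\phi\|_\infty\le(\sqrt\lambda+150a)\|\phi\|_\infty$ and
\[
\|\Hess\phi\|_\infty\le\big(\sqrt\lambda+150a\big)^2\,\|\phi\|_\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:closed}
If $\partial D=\emptyset$ and $|R|\le K$, then every eigenfunction satisfies
\[
\|\Hess\phi\|_\infty\le(\lambda+500\,n^2K)\,\|\phi\|_\infty .
\]
\end{theorem}

The coefficient of $\lambda$ cannot be lowered, as the functions $\sin js$ and $\cos js$ on a flat cylinder $[0,\pi]\times\mathbb T^{n-1}$ show. In view of Theorem \ref{thm:closed} one might hope for a bounded remainder in the presence of a boundary too. This is false, and the term $b$ is necessary as well.

\begin{theorem}\label{thm:sharp}
{\rm(i)} For each $n\ge3$ there are an $n$-dimensional manifold $D$ and $c_0>0$ such that, for each of the two boundary conditions, a sequence of eigenfunctions with $\lambda\to\infty$ satisfies
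\[
\|\Hess\phi\|_\infty\ge\big(\lambda+c_0\sqrt\lambda\big)\,\|\phi\|_\infty .
\]
{\rm(ii)} There are absolute constants $c_1,c_2>0$ with the following property. Let $\omega\le1$ be a modulus. Consider the smooth convex planar domains whose boundary curvature lies in $[\frac12,2]$ and has modulus $\omega$, and let $\phi$ be their first Dirichlet eigenfunction. Then
\[
\sup_D\frac{\|\Hess\phi\|_\infty}{\|\phi\|_\infty}\ge c_1\int_0^1\frac{\omega(s)}s\,ds-c_2 .
\]
In particular the supremum is infinite if the integral diverges.
\end{theorem}

\begin{remark}
1) By Blaschke's rolling theorem, the domains in (ii) satisfy Condition (A) with $K=0$, $\sigma=2$, $r_0=1/3$, and their first eigenvalues are bounded. Hence the linear dependence on the Dini integral in Theorem \ref{thm:D} is optimal.

2) The numerical factors are not optimized, and we claim no numerical gain over \cite{CTW} for small $\lambda$. We do not determine the best coefficient of $\sqrt\lambda$. Nor do we decide whether (i) holds for $n=2$, whether the collar can be dropped in Theorem \ref{thm:D}, or whether a Dini condition suffices in Theorem \ref{thm:N}.
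\end{remark}

We now describe the method. The constant $1$ comes from the maximum principle for $|\nabla f|^2+\lambda f^2$, which goes back to Payne and Stakgold \cite{PS} and Li and Yau \cite{LY}. We prove a version for vector bundles in which the gradient may be replaced by any nearby tensor, and apply it to $\nabla\phi$ and $\Hess\phi-Z$. The correction $Z$ absorbs the derivatives of the curvature. These occur only in divergence form, so $Z$ can be bounded through the Fisher information of the heat kernel.

On a Dirichlet boundary we follow the idea of \cite{CTW} of extending $N\phi$ and applying the Neumann semigroup. We freeze the mean curvature at one point, so that only its modulus of continuity is seen. On a Neumann boundary we use a reflection argument instead.

Section \ref{sec:D} contains the common tools and the proofs of Theorems \ref{thm:D} and \ref{thm:closed}. Section \ref{sec:N} treats Neumann eigenfunctions, and Section \ref{sec:S} contains the examples.

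\section{Hessian estimates of Dirichlet eigenfunctions}\label{sec:D}

\subsection{Preliminaries}\label{sec:pre}
This subsection applies to both boundary conditions. It also applies when $\partial D=\emptyset$; then $a>0$ is any number with $a\ge2n\sqrt K$, and the function $k$ below is $0$. We write $\|\cdot\|$ for the supremum of the pointwise norm, which is the operator norm unless the subscript $\HS$ (Hilbert--Schmidt) appears. On tensors, $\Delta=\tr\nabla^2$.

Fix $m\ge\max\{\sqrt\lambda,10a\}$, put $\eps=a/m\le1/10$, and multiply the metric by $m^2$. In the new metric, for which we keep the same notation,
\begin{equation}\label{eq:scale}
\lambda\le1,\qquad|R|\le\frac{\eps^2}{4n^2},\qquad|\Ric|\le\frac{\eps^2}{4n},\qquad|\II|\le\frac\eps{2n},\qquad|H|\le\frac\eps2 ,
\end{equation}
and the collar contains $\{\rho\le1/\eps\}$. The modulus of $H$ becomes $m^{-1}\omega(s/m)$. We put
\[
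u=\nabla\phi,\quad T=\Hess\phi,\quad M_0=\|\phi\|,\quad M_1=\|u\|,\quad M_2=\|T\|,
\]
and normalize $\phi$ so that $\max\{M_0,M_1,M_2\}=1$.

On $\{\rho\le1/\eps\}$ let $N=\nabla\rho$ and let $\pi$ be the projection to $\partial D$. The Riccati equation and \eqref{eq:scale} give $|\Hess\rho|\le\frac\eps{2n}\tan(\frac\pi4+\frac{\eps\rho}{2n})$. Hence, on this set,
\begin{equation}\label{eq:collar}
|\nabla N|\le\eps/n,\qquad|\Delta\rho|\le\eps,\qquad|N\Delta\rho|\le\eps^2,\qquad|d\pi|\le\e^{1/n}<2 .
\end{equation}
We fix two smooth functions of $\rho$.
\begin{itemize}
\item The function $k$ is constant for $\rho\ge2$, with $k(0)=0$, $k'(0)=1$, $0\le k\le1$ and $|k'|,|k''|\le1$. Thus $|\nabla k|\le1$ and $|\Delta k|\le2$.
\item The function $\chi$ equals $1$ near $0$ and has support in $[0,1/\eps)$, with $0\le\chi\le1$, $|\chi'|\le2\eps$ and $|\chi''|\le7\eps^2$. A rescaled smoothing of $1-3x^2+2x^3$ will do.
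\end{itemize}

Let $X,X'$ be tangent to $\partial D$. Differentiating the boundary conditions shows that every smooth $f$ with $Nf=0$ on $\partial D$ satisfies
\begin{equation}\label{eq:bN}
\Hess f(N,X)=\II(\nabla f,X),
\end{equation}
and that a Dirichlet eigenfunction satisfies
\begin{equation}\label{eq:bD}
T(X,X')=-N\phi\;\II(X,X'),\qquad T(N,N)=-H\,N\phi,\qquad T(N,X)=X(N\phi).
\end{equation}

We begin with the maximum principle. Let $E$ be a Euclidean vector bundle over $D$ with a metric connection. For smooth sections $U$ of $E$ and $S$ of $T^*D\otimes E$, put
\begin{gather*}
\cP(x)=\max\Big\{\big(\la S_v,\zeta\ra^2+\la U,\zeta\ra^2\big)^{1/2}:\ v\in T_xD,\ \zeta\in E_x,\ |v|=|\zeta|=1\Big\},\\
\cE=2\|S-\nabla U\|+\tfrac12\|\Delta U+\lambda U\|+\|\Delta S+\lambda S\| .
\end{gather*}
At a boundary point let $\bar v=v-2\la v,N\ra N$.

\begin{lemma}\label{lem:P}
{\rm(i)} We have $\|\cP\|\le\max\{\|U\|,\max_{\partial D}\cP\}+\cE$.

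{\rm(ii)} Suppose that for each $x\in\partial D$ there is an orthogonal involution $J$ of $E_x$ such that, for all unit vectors $v\in T_xD$,
\[
JU=U,\quad JS_{\bar v}=S_v,\quad|\nabla_NU+J\nabla_NU|\le2q,\quad|(\nabla_NS)_v+J(\nabla_NS)_{\bar v}|\le2q .
\]
Then $\|\cP\|\le\|U\|+\cE+6q$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be smooth and let $\kappa>\cE+\|\nabla\psi\|+\|\Delta\psi\|$. Write $s=\la S_v,\zeta\ra$ and $f=\la U,\zeta\ra$. For $|\theta|\le\pi/2$ consider
\[
G(x,v,\zeta,\theta)=(s-\kappa)\cos\theta+f\sin\theta+\psi(x).
\]
Since $v$ may be replaced by $-v$, we have $\max G\ge\|\cP\|-\kappa$.

We claim that $G$ has no maximum with $x\notin\partial D$ and $|\theta|<\pi/2$. Suppose that it has one. Comparing $\zeta$ with $-\zeta$ gives
\begin{equation}\label{eq:sign}
s\cos\theta+f\sin\theta\ge0
\end{equation}
at that point. Extend $v$ and $\zeta$ by parallel transport along the geodesics from $x$. Then $\Delta s=\la(\Delta S)_v,\zeta\ra$ and $\Delta f=\la\Delta U,\zeta\ra$ at $x$. Along the geodesic with velocity $v$ let $\theta$ increase at unit speed, and denote the derivative by a dot. Along $n-1$ further orthogonal geodesics keep $\theta$ fixed. The first derivative along the first curve vanishes, so
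\[
(\dot s+f)\cos\theta+(\dot f-s+\kappa)\sin\theta+\dot\psi=0 .
\]
The sum of the $n$ second derivatives is non-positive, so
\[
(\Delta s+s)\cos\theta+(\Delta f+f)\sin\theta-2(\dot s+f)\sin\theta+2(\dot f-s)\cos\theta+\kappa\cos\theta+\Delta\psi\le0 .
\]
Multiply this by $\cos\theta$ and eliminate $\dot s+f$. Using \eqref{eq:sign} and $\lambda\le1$, we obtain
\begin{align*}
\kappa(1+\sin^2\theta)&\le-(\Delta s+\lambda s)\cos^2\theta-(\Delta f+\lambda f)\sin\theta\cos\theta\\
&\qquad-2(\dot f-s)-2\dot\psi\sin\theta-\cos\theta\,\Delta\psi\\
&\le\cE+(1+\sin^2\theta)\|\nabla\psi\|+\|\Delta\psi\| .
\end{align*}
This contradicts the choice of $\kappa$ and proves the claim.

For (i), take $\psi=0$ and note that $G\le\cP$, and that $G\le\|U\|$ when $|\theta|=\pi/2$.

For (ii), we may assume $q>0$. Take $\psi=\frac32qk$. If $(x,v,\zeta,\theta)$ is a maximum with $x\in\partial D$, then so is $(x,\bar v,J\zeta,\theta)$. At both points the derivative of $G$ along the inward normal geodesic is non-positive. But the mean of these two derivatives is at least $\frac32q-q(\cos\theta+|\sin\theta|)>0$. Hence the maximum has $|\theta|=\pi/2$, and $\|\cP\|\le\|U\|+\frac32q+\kappa$. Any $\kappa>\cE+\frac92q$ is admissible.
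\end{proof}

\begin{corollary}\label{cor:grad}
If $f$ is smooth, $Nf=0$ on $\partial D$ and $h=\Delta f+\lambda f$, then
\begin{equation}\label{eq:scalar}
(1-2\eps)\,\big\|(|\nabla f|^2+f^2)^{1/2}\big\|\le\|f\|+\tfrac12\|h\|+\|\nabla h\| .
\end{equation}
For either boundary condition,
\begin{equation}\label{eq:M1}
(1-4\eps)M_1\le M_0 .
\end{equation}
If $\partial D=\emptyset$, then $M_1\le M_0+\eps^2/8$.
\end{corollary}

\begin{proof}
Take $U=f$ and $S=df$. Bochner's formula gives $\Delta S+\lambda S=dh+\Ric(\nabla f,\cdot)$, so $\cE\le\frac12\|h\|+\|\nabla h\|+\frac{\eps^2}8\|\nabla f\|$. By \eqref{eq:bN}, Lemma \ref{lem:P}(ii) applies with $J=1$ and $q=\frac\eps4\|\nabla f\|$. This proves \eqref{eq:scalar}, and with it \eqref{eq:M1} in the Neumann case. For a Dirichlet eigenfunction $f=\phi$, the lemma applies with $J=-1$ and $q=\frac\eps2M_1$, by \eqref{eq:bD}. If $\partial D=\emptyset$, use part (i).
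\end{proof}

Next let $P_t=\e^{t\Delta}$ be the Neumann semigroup and $p_t$ its kernel. For a vector field $Y$ put
\[
\Gamma_tY(x)=\int_D\la\nabla_yp_t(x,y),Y(y)\ra\,dy .
\]
The first two estimates below are the reverse Poincar\'e inequality \cite[\S4.7]{BGL} and the decay of Fisher information (compare \cite{V}). The boundary is handled by a weight, as in \cite{W}. We include the proofs for the sake of the constants.

\begin{lemma}\label{lem:heat}
For $0<t\le1$, $x\in D$ and bounded $f$ and $Y$,
\begin{gather}
|\nabla P_tf|^2\le\frac1tP_tf^2,\label{eq:h1}\\
\int_D\frac{|\nabla_yp_t(x,y)|^2}{p_t(x,y)}\,dy\le\frac nt,\qquad P_t\big(d(x,\cdot)^2\big)(x)\le4nt,\label{eq:h2}\\
|\Gamma_tY|\le\sqrt{\frac nt}\,(P_t|Y|^2)^{1/2},\qquad|\nabla\Gamma_tY|\le\frac{2\sqrt n}t\,(P_t|Y|^2)^{1/2}.\label{eq:h3}
\end{gather}
\end{lemma}

\begin{proof}
Let $f_s$ solve the Neumann heat equation and put $Q=\e^{\eps k}|\nabla f_s|^2$. By \eqref{eq:bN}, $NQ\ge0$ on $\partial D$. Bochner's formula and the Cauchy--Schwarz inequality give
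\[
(\Delta-\partial_s)Q\ge-(2\eps+2\eps^2+\eps^2/4)\,Q\ge-3\eps Q .
\]
The maximum principle yields $|\nabla P_tf|^2\le\e^{4\eps}P_s|\nabla P_{t-s}f|^2$ for $0<s<t$. Therefore
\[
P_tf^2-(P_tf)^2=2\int_0^tP_s|\nabla P_{t-s}f|^2\,ds\ge2t\,\e^{-4\eps}|\nabla P_tf|^2 ,
\]
which implies \eqref{eq:h1}.

Now let $p=p_t(x,\cdot)$ and $Q=|\nabla p|^2/p$. Then
\[
(\partial_t-\Delta)Q=-2p\big(|\Hess\log p|_\HS^2+\Ric(\nabla\log p,\nabla\log p)\big),
\]
and $NQ\ge-\eps Q$ on $\partial D$. Put $I=\int Q$ and $\tilde I=\int\e^{-\eps k}Q$. The boundary term in Green's formula is $-\int_{\partial D}(\eps Q+NQ)\le0$. Also $\int p\,\Delta\log p=-I$, so $\int p\,|\Hess\log p|_\HS^2\ge I^2/n\ge\tilde I^2/n$. Hence
\[
\tilde I'\le3\eps\tilde I-\tfrac2n\e^{-\eps}\tilde I^2 .
\]
Integrating the resulting linear inequality for $1/\tilde I$ gives $\tilde I\le\e^{4\eps}n/(2t)$. Thus $I\le\e^{5\eps}n/(2t)\le n/t$.

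The function $y(t)=P_t(d(x,\cdot)^2)(x)$ satisfies $y(0)=0$ and $y'=-\int\la\nabla p,\nabla d(x,\cdot)^2\ra\le2\sqrt{yI}$. This completes the proof of \eqref{eq:h2}.

The first bound in \eqref{eq:h3} follows from \eqref{eq:h2} by Cauchy--Schwarz. The second follows from the first, from \eqref{eq:h1}, and from $\Gamma_tY=P_{t/2}\Gamma_{t/2}Y$.
\end{proof}

For a $3$-tensor $\cA$, let $\cA_x$ be the $2$-tensor obtained by inserting $x$ in the first slot, and let $\dv\cA=\sum_i(\nabla_{e_i}\cA)_{e_i}$ for an orthonormal basis $(e_i)$.

\begin{lemma}\label{lem:Z}
Let $Z$ be a smooth $2$-tensor with $\Delta Z-Z=\dv\cA+\cF$ on $D$ and $\la\nabla_NZ-\cA_N,Z\ra=0$ on $\partial D$. Then
\[
\|Z\|_\HS\le\|\cF\|_\HS+3\sqrt n\,\|\cA\|_\HS .
\]
\end{lemma}

\begin{proof}
All norms in this proof are Hilbert--Schmidt norms. Let $z=\|Z\|=|Z|(x)$, $p=p_t(x,\cdot)$ and $y(t)=\int p|Z|^2$. Testing the equation with $pZ$ gives
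\[
y+\int p\la\cF,Z\ra=\tfrac12y'+\int\la\cA,dp\otimes Z\ra+\int p\big(\la\cA,\nabla Z\ra-|\nabla Z|^2\big).
\]
By \eqref{eq:h2} we have $\int|\nabla p|\le\sqrt{n/t}$, so
\[
y-\tfrac12y'\le z\|\cF\|+\sqrt{n/t}\,z\|\cA\|+\tfrac14\|\cA\|^2 .
\]
Multiply by $2\e^{-2t}$ and integrate over $(0,1)$. Since $y(0)=z^2\ge y(1)$ and $\sqrt{2\pi}/(1-\e^{-2})<2.9$, we get
\[
z^2\le\big(\|\cF\|+2.9\sqrt n\,\|\cA\|\big)z+\tfrac14\|\cA\|^2 .
\]
The assertion follows.
\end{proof}

Finally we record the equation for $T$. Write $T_v=\nabla_vu$ and $R(x,y)=\nabla^2_{x,y}-\nabla^2_{y,x}$. We have $\Delta u+\lambda u=\Ric^\sharp u$. Commuting derivatives twice, without expanding derivatives of products, gives
\begin{equation}\label{eq:T}
\Delta T+\lambda T=\dv\cA+\cF,
\end{equation}
where from now on
\[
\cA_{x,v}=\la x,v\ra\Ric^\sharp u+R(x,v)u,\qquad\cF_v=\sum_i\big(R(e_i,v)T_{e_i}-T_{R(e_i,v)e_i}\big).
\]
Both tensors have Hilbert--Schmidt norm at most $2n^{3/2}\|R\|\le\eps^2/(2\sqrt n)$. Hence
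\begin{equation}\label{eq:AF}
\|\cF\|_\HS+3\sqrt n\,\|\cA\|_\HS\le2\eps^2 .
\end{equation}

\subsection{The Hessian on the boundary}
In this subsection $\phi$ is a Dirichlet eigenfunction and
\[
\eta:=\sqrt n\,\eps\le\frac1{500}.
\]
Note that $\eps\le\frac34\eta$. Here $\omega$ denotes the modulus of $H$ in the rescaled metric, and $\Omega=\int_0^{4\sqrt n}\omega(s)\,ds/s$, which we may assume to be finite.

\begin{lemma}\label{lem:bdry}
On $\partial D$,
\[
\big(|\nabla^{\partial D}N\phi|^2+(N\phi)^2\big)^{1/2}\le M_1+223\,\eta+22\sqrt n\,\Omega M_1 .
\]
\end{lemma}

\begin{proof}
Fix $x_0\in\partial D$. Put $d=d(x_0,\cdot)$, $H_0=H(x_0)$, and
\[
\xi=\chi(\rho)\nabla\rho,\qquad\vartheta=\dv\xi-H_0,\qquad w=\la u,\xi\ra+H_0\phi .
\]
Then $\|w\|\le M_1+\eps/2$. On $\partial D$ we have $w=N\phi$ and $\vartheta=H-H_0$, and \eqref{eq:bD} gives $Nw=-\vartheta\,N\phi$. It suffices to bound $(|\nabla w|^2+w^2)^{1/2}$ at $x_0$.

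\emph{Step 1: the equation for $w$.} By \eqref{eq:collar}, $|\dv\xi|\le3\eps$ and $|N\vartheta|\le10\eps^2$. Consequently
\begin{equation}\label{eq:theta}
|\vartheta|\le\tfrac72\eps,\qquad|\vartheta|\le10\eps^2d+\omega(2d).
\end{equation}
Indeed, if $d(x)<1/\eps$, a shortest path from $x_0$ to $x$ stays in the collar. Then $d_{\partial D}(x_0,\pi x)\le2d(x)$ and $\rho(x)\le d(x)$, which gives the second bound. If $d(x)\ge1/\eps$, the second bound follows from the first.

Since $\xi$ is a gradient, Bochner's formula gives
\[
\Delta w+\lambda w=2\Ric(u,\xi)+2\la T,\nabla\xi\ra+\la u,\nabla\vartheta\ra=\dv Y+F,
\]
where
\begin{align*}
Y&=\vartheta\,\big(u-2\la u,\xi\ra\xi\big),\\
F&=2\Ric(u,\xi)+2\la T,\nabla\xi\ra+\lambda\vartheta\phi+2\dv\big(\vartheta\la u,\xi\ra\xi\big).
\end{align*}
We have $|Y|\le|\vartheta|M_1$ on $D$ and $\la Y,N\ra=Nw$ on $\partial D$. In $F$, the function $\vartheta$ is differentiated only along $N$. Estimating the four terms in order,
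\[
|F|\le\tfrac14\eps^2+6\eps+\tfrac72\eps+2\big(10\eps^2+\tfrac72\eps(1+5\eps)\big)\le17\eps\le13\eta .
\]

\emph{Step 2: smoothing.} Let $w_t=\e^{\lambda t}P_tw$ and $h_t=\partial_tw_t=(\Delta+\lambda)w_t$. Integrate by parts against $p_t$. The boundary terms cancel because $\la Y,N\ra=Nw$, and we obtain
\[
h_t=\e^{\lambda t}\,(P_tF-\Gamma_tY).
\]
By Lemma \ref{lem:heat} and \eqref{eq:theta}, $\|h_t\|\le17\eta\,\e^tt^{-1/2}$ for $t\le1$, and $\|\nabla h_1\|\le20\e\eta$. Since $\int_0^1\e^tt^{-1/2}dt<3$, it follows that
\begin{equation}\label{eq:w1}
\|w_1-w\|\le51\eta,\qquad\|h_1\|\le47\eta,\qquad\|\nabla h_1\|\le55\eta .
\end{equation}
The function $w_1$ satisfies the Neumann condition, so \eqref{eq:scalar} yields
\begin{equation}\label{eq:w2}
(|\nabla w_1|^2+w_1^2)^{1/2}\le\frac{M_1+130\eta}{1-2\eps}\le M_1+132\eta .
\end{equation}

\emph{Step 3: the gradient at $x_0$.} By concavity, $\omega(2d)\le\omega(4\sqrt{nt})\big(1+d/(2\sqrt{nt})\big)$. Hence \eqref{eq:theta} and \eqref{eq:h2} give
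\[
(P_t|Y|^2)^{1/2}(x_0)\le M_1\big(20\eps^2\sqrt{nt}+2\omega(4\sqrt{nt})\big).
\]
By \eqref{eq:h1} and \eqref{eq:h3},
\[
|\nabla h_t|(x_0)\le(13\eta+40\eta^2)\,\e^tt^{-1/2}+4\e\sqrt n\,M_1\frac{\omega(4\sqrt{nt})}t .
\]
We show below that $\nabla w_t(x_0)\to\nabla w(x_0)$ as $t\to0$. Granting this, integration over $(0,1)$ gives
\[
|\nabla w_1-\nabla w|(x_0)\le40\eta+22\sqrt n\,\Omega M_1 .
\]
Together with \eqref{eq:w1} and \eqref{eq:w2}, this proves the lemma.

To check the convergence, put $w^\delta=w-\rho\,\chi(\rho/\delta)\,(Nw)\circ\pi$ for $0<\delta<1$. This function satisfies the Neumann condition. Since $Nw(x_0)=0$, we have $\nabla w^\delta(x_0)=\nabla w(x_0)$ and $|w-w^\delta|\le C\delta d$, with $C$ independent of $\delta$. By \eqref{eq:h1} and \eqref{eq:h2},
\[
|\nabla P_t(w-w^\delta)|(x_0)\le2\sqrt n\,C\delta,\qquad
\|\nabla P_tw^\delta-\nabla w^\delta\|\le\int_0^t\|\nabla P_s\Delta w^\delta\|\,ds\le2\sqrt t\,\|\Delta w^\delta\| .
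\]
Let $t\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:D} and \ref{thm:closed}}
Let $Z$ be the smooth solution of
\[
\Delta Z-Z=\dv\cA+\cF,\qquad Z|_{\partial D}=0 .
\]
Lemma \ref{lem:Z} and \eqref{eq:AF} give $\|Z\|\le2\eps^2$. Take $E=TD$, $U=u$ and $S=T-Z$. By \eqref{eq:T}, $\Delta S+\lambda S=-(1+\lambda)Z$, so $\cE\le4\|Z\|+\eps^2/16\le9\eps^2$. Since $M_2\le\|\cP\|+\|Z\|$, Lemma \ref{lem:P}(i) yields
\begin{equation}\label{eq:int}
M_2\le\max\big\{M_1,\max_{\partial D}\cP\big\}+11\eps^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Choose $m=\max\{\sqrt\lambda,500\sqrt n\,a\}$, so that $\eta\le1/500$. On $\partial D$ we have $S=T$. Put $\tau=\nabla^{\partial D}N\phi$. By \eqref{eq:bD}, $T$ differs from $N\otimes\tau+\tau\otimes N$ by a tensor of norm at most $\eps/2$. The latter tensor has norm $|\tau|$, and $|u|=|N\phi|$. Hence
\[
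\cP\le\big(|\tau|^2+(N\phi)^2\big)^{1/2}+\eps/2\qquad\text{on }\partial D .
\]
Combine this with \eqref{eq:int}, Lemma \ref{lem:bdry} and \eqref{eq:M1}. We obtain
\[
1=\max\{M_0,M_1,M_2\}\le M_0+250\eta+25\sqrt n\,\Omega M_0 .
\]
In terms of the original modulus, $\Omega=m^{-1}\int_0^{4\sqrt n/m}\omega(s)\,ds/s$, so $25\sqrt n\,\Omega\le b/m$. As $250\eta\le\frac12$, it follows that
\[
M_2\le1\le(1+500\eta)(1+b/m)M_0 .
\]
In the original metric this reads $\|\Hess\phi\|_\infty\le(m+500\sqrt n\,a)(m+b)\|\phi\|_\infty$. Likewise \eqref{eq:M1} gives $\|\nabla\phi\|_\infty\le(m+8a)\|\phi\|_\infty$. Since $m\le\sqrt\lambda+c/2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Choose $m=\max\{\sqrt\lambda,10a\}$. By \eqref{eq:int} and Corollary \ref{cor:grad}, $1\le M_0+12\eps^2$, so $M_2\le(1+14\eps^2)M_0$. In the original metric,
\[
\|\Hess\phi\|_\infty\le(m^2+14a^2)\|\phi\|_\infty\le(\lambda+114a^2)\|\phi\|_\infty .
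\]
Let $a$ decrease to $2n\sqrt K$.
\end{proof}

\section{Hessian estimates of Neumann eigenfunctions}\label{sec:N}

We keep the notation of Section \ref{sec:pre}, with $m=\max\{\sqrt\lambda,100a\}$. Thus $\eps\le1/100$ and $|\nabla\II|\le\eps^2/n$. Along $\partial D$ a $2$-tensor splits orthogonally as $L=L^{\rm ev}+L^{\rm odd}$, where
\[
L^{\rm ev}(v,v')=\tfrac12\big(L(v,v')+L(\bar v,\bar v')\big).
\]
The even part consists of the tangential block and the entry $L(N,N)$. To apply Lemma \ref{lem:P}(ii) we must remove the odd part of $T$ and control the even part of its normal derivative.

\begin{lemma}\label{lem:ext}
There is a smooth $2$-tensor $Z_0$ on $D$ with $Z_0=T^{\rm odd}$ on $\partial D$, $\|Z_0\|\le\eps/2$ and $\|\nabla Z_0\|_\HS\le1.1\,\eps/\sqrt n$.
\end{lemma}

\begin{proof}
Regard $\II$ as an endomorphism of $TD|_{\partial D}$ that annihilates $N$, and extend it to $B$ by parallel transport along the normal geodesics. For $X$ tangent to $\partial D$ we have $|\nabla_XB|\le(|\nabla\II|+|\II|^2)|X|$. Extend $X$ so that it commutes with $N$. Then $\nabla_N\nabla_XB=[R(N,X),B]$. By the bound on $\nabla N$, the length of $X$ changes by a factor less than $2$ across $\{\rho\le1/\eps\}$. So on this set every unit vector $v$ satisfies
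\[
|\nabla_vB|\le2\Big(\frac{\eps^2}n+\frac{\eps^2}{4n^2}\Big)+\frac4\eps\cdot\frac{\eps^2}{4n^2}\cdot\frac\eps{2n}\le\frac{3\eps^2}n .
\]
The field $V=\chi(\rho)Bu$ therefore satisfies $|V|\le\frac\eps{2n}$ and $|\nabla_vV|\le\frac\eps{2n}+\frac{4\eps^2}n$. Put $Z_0=N\otimes V+V\otimes N$. It equals $T^{\rm odd}$ on $\partial D$ by \eqref{eq:bN}. Finally $|Z_0|\le2|V|$, and
\[
|\nabla_vZ_0|_\HS\le2\big(|\nabla_vV|+|\nabla_vN||V|\big)\le1.1\,\eps/n .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:even}
On $\partial D$, the tensor $L=\nabla_NT-\cA_N$ satisfies $|L^{\rm ev}|\le2\eps$.
\end{lemma}

\begin{proof}
By the definition of $\cA$, we have $L_v=(\nabla_vT)_N-\la v,N\ra\Ric^\sharp u$. Let $X,X'$ be unit vectors tangent to $\partial D$. Differentiating \eqref{eq:bN} along the boundary gives
\[
L(X,X')=(\nabla_X\II)(u,X')+\II(\nabla^{\partial D}_Xu,X')-T(\nabla_XN,X')-\II(X,X')\,T(N,N).
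\]
Hence $|L(X,X')|\le(\eps^2+\frac32\eps)/n$. The normal component of $\Delta u+\lambda u=\Ric^\sharp u$ gives $L(N,N)=-\sum_{i<n}L(e_i,e_i)$ for an orthonormal basis $e_1,\dots,e_{n-1}$ of $T\partial D$. So both blocks of $L^{\rm ev}$ have norm at most $\eps^2+\frac32\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Let $Z_1$ solve
\[
\Delta Z_1-Z_1=\dv(\cA-\nabla Z_0)+\cF\qquad\text{on }D,
\]
with the boundary conditions
\[
Z_1^{\rm odd}=0,\qquad(\nabla_NZ_1-\cA_N+\nabla_NZ_0)^{\rm ev}=0 .
\]
This problem is coercive. It imposes Dirichlet conditions on one subbundle and Neumann conditions on the orthogonal one, so it is elliptic and has a unique smooth solution. Lemma \ref{lem:Z} applies with $\cA-\nabla Z_0$ in place of $\cA$. With \eqref{eq:AF} and Lemma \ref{lem:ext} it gives $\|Z_1\|\le2\eps^2+3.3\eps\le3.5\eps$.

Put $Z=Z_0+Z_1$, $U=u$ and $S=T-Z$. Then $\|Z\|\le4\eps$ and $\Delta S+\lambda S=-Z_1-\lambda Z$, so $\cE\le16\eps$. On $\partial D$ we have $\bar u=u$, $S^{\rm odd}=0$ and $(\nabla_NS)^{\rm ev}=L^{\rm ev}$. By \eqref{eq:bN}, the tangential part of $\nabla_Nu$ has length at most $\eps/4$. Thus Lemma \ref{lem:P}(ii) applies with $J\zeta=\bar\zeta$ and $q=2\eps$, and
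\[
M_2\le\|\cP\|+\|Z\|\le M_1+32\eps .
\]
By \eqref{eq:M1} we get $1\le M_0+36\eps$, and so $M_2\le(1+72\eps)M_0$. In the original metric,
\[
\|\Hess\phi\|_\infty\le m(m+72a)\|\phi\|_\infty,\qquad\|\nabla\phi\|_\infty\le(m+8a)\|\phi\|_\infty .
\]
Since $m\le\sqrt\lambda+100a$, the theorem follows.
\end{proof}

\section{Sharpness of the estimates}\label{sec:S}

In this section no rescaling is made.

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,{\rm(i)}]
Let $D=[0,\pi]\times(\R/2\pi\mathbb Z)^2$ with the metric $ds^2+\frac1{15}dy^2+\e^{4s}dz^2$. For $n>3$ take the product with a flat torus. On functions of $(s,y)$,
\[
\Delta=\partial_s^2+2\partial_s+15\,\partial_y^2 .
\]
Put $R_j=\e^{-s}\sin js$ in the Dirichlet case and $R_j=\e^{-s}(\cos js+j^{-1}\sin js)$ in the Neumann case. These are eigenfunctions with eigenvalue $j^2+1$. Since $64=49+15=4+60$, the three functions
\[
R_{8\ell},\qquad R_{7\ell}\cos\ell y,\qquad R_{2\ell}\cos2\ell y
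\]
have the same eigenvalue $\lambda=64\ell^2+1$.

Let $s_\ell$ be the maximum point of $R_{8\ell}$. It equals $\arctan(8\ell)/(8\ell)$ in the Dirichlet case and $0$ in the Neumann case. For $j\in\{2\ell,7\ell,8\ell\}$ and large $\ell$, the numbers $R_j(s_\ell)$ are bounded below by a positive constant. Put $U_j=R_j/R_j(s_\ell)$ and
\[
W=\tfrac{17}{16}U_{8\ell}-\tfrac32U_{7\ell}\cos\ell y+\tfrac12U_{2\ell}\cos2\ell y,\qquad\phi=U_{8\ell}-\frac\delta\ell W,
\]
where $\delta>0$ is a small constant. Then $\phi$ is an eigenfunction, $|W|\le C$, $|\partial_sW|\le C\ell$, and
\[
W(s_\ell,y)=(\cos\ell y-\tfrac34)^2\ge0 .
\]

We first bound $\|\phi\|_\infty$. With $r=s-s_\ell$ we have $U_{8\ell}=\e^{-r}\big(\cos8\ell r+\frac1{8\ell}\sin8\ell r\big)$. Consider the interval from $s=0$ to the first zero of $U_{8\ell}$ after $s_\ell$. There $0\le U_{8\ell}\le1-c'\ell^2r^2$ with a constant $c'>0$, and $W\ge-C\ell|r|$. Hence, on this interval,
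\[
-C\delta/\ell\le\phi\le1-c'\ell^2r^2+C\delta|r|\le1+O(\ell^{-2}).
\]
Beyond it, $|U_{8\ell}|\le\e^{-\pi/(8\ell)}$. So $|\phi|\le1$ there, provided $\delta$ is small enough, independently of $\ell$. Thus $\|\phi\|_\infty\le1+O(\ell^{-2})$.

At $(s_\ell,0)$ we have $\phi=1-\delta/(16\ell)$, $\partial_s\phi=O(1)$ and $\partial_y^2\phi=\delta\ell/2$. Therefore
\[
-\Hess\phi(\partial_s,\partial_s)=\lambda\phi+2\partial_s\phi+15\,\partial_y^2\phi=\lambda-4\delta\ell+\tfrac{15}2\delta\ell+O(1).
\]
It follows that $\|\Hess\phi\|_\infty/\|\phi\|_\infty\ge\lambda+\frac72\delta\ell-O(1)$. For large $\ell$ this exceeds $\lambda+\frac\delta3\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,{\rm(ii)}]
All constants in this proof are absolute. Let $g=\sum_{j\ge1}b_j\sin j\theta$ be the odd $2\pi$-periodic function equal to $\omega(\min\{\theta,\pi-\theta\})$ on $[0,\pi]$. It has modulus $2\omega$, and $\sum b_j^2\le2$. For $0<\tau<1$ and a small constant $\delta>0$, put
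\[
F(z)=-i\delta\sum_{j\ge1}\frac{b_j}j(\tau z)^j,\qquad v=\operatorname{Re}F,\qquad\Phi(z)=\int_0^z\e^{F}.
\]
By Cauchy--Schwarz, the $C^{1/3}$ norm of $F$ on the closed unit disc is at most $C\delta$. So $\operatorname{Re}\Phi'>0$ for small $\delta$, and $\Phi$ maps the disc conformally onto a smooth domain $D_\tau$. The pulled back metric is $\e^{2v}|dz|^2$, and the boundary curvature is $\e^{-v}(1+\partial_rv)$.

On the unit circle, $\partial_rv$ is $\delta$ times a Poisson average of $g$. The function $v$ is the convolution of $g$ with $-\frac\delta\pi\log|1-\tau\e^{i\theta}|$, whose $L^1$ norm is at most $C\delta$. Hence both functions are bounded by $C\delta$ and have modulus $C\delta\omega$. Arc length is comparable to $\theta$. So for small $\delta$ the curvature of $\partial D_\tau$ lies in $[\frac12,2]$ and has modulus $\omega$.

Let $\phi>0$ be the first Dirichlet eigenfunction of $D_\tau$, with maximum $1$, and let $\psi=\phi\circ\Phi$. Then $-\Delta\psi=\lambda\e^{2v}\psi$ in the Euclidean disc, and $\lambda\le C$ by the Rayleigh principle. By Schauder's estimate, $\psi$ is bounded in $C^{2,1/3}$. Compactness and Hopf's lemma give $|\partial_r\psi(1)|\ge c'>0$. At $z=1$ we have $\partial_\theta\psi=0$, so the Hessian of $\psi$ in the metric $\e^{2v}|dz|^2$ has the mixed component $\partial_r\partial_\theta\psi-\partial_\theta v\,\partial_r\psi$. Consequently
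\[
\|\Hess\phi\|_\infty\ge c''\,|\partial_\theta v(1)|-C .
\]
Finally,
\[
\partial_\theta v(1)=\delta\sum_{j\ge1}b_j\tau^j=\frac{2\delta}\pi\int_0^\pi\frac{\tau\sin t}{1-2\tau\cos t+\tau^2}\,g(t)\,dt .
\]
By Fatou's lemma, the lower limit of this expression as $\tau\to1$ is at least
\[
\frac\delta\pi\int_0^\pi g(t)\cot\frac t2\,dt\ge\frac\delta\pi\int_0^1\frac{\omega(t)}t\,dt .\qedhere
\]
\end{proof}

\end{document}
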